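\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}^2}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oH}{\overline{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The optimal balance condition]{The optimal balance condition for
Coleman--Gurtin type equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
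We study the Coleman--Gurtin equation with a dynamic boundary condition that
carries its own memory, when an interior absorption $f$ competes with a
superlinear boundary source $-g$. Gal and Shomberg constructed weak solutions
under a balance condition which depends on the domain. We show that it suffices
for the source to stay, at infinity, below a fixed fraction of
$\sqrt{2\omega F}$, where $F'=f$ and $\omega$ is the conductivity. This is
optimal for every domain and every pair of kernels: global solutions may fail to
exist even when the ratio tends to one. Under a differentiated form of the
condition, with the same constant, weak solutions are unique and depend
Lipschitz continuously on the data. We also prove $H^2$-regularity with no
relation between the two kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of Coleman and Gurtin \cite{CG}, the heat flux in a conductor
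$\Omega$ depends on the past history of the temperature gradient. Gal and
Shomberg \cite{GS} extended the theory to conductors whose boundary $\Gamma$
stores and conducts heat. In terms of the temperature $u$, its trace $v$ and
their integrated past histories $\eta^t,\xi^t$, their model reads
\begin{equation}\label{eq1}
\partial_tu-\omega\Delta u+\omega\int_0^\infty\mu_\Omega(s)(\alpha-\Delta)
\eta^t(s)\,ds+f(u)=0
\end{equation}
in $\Omega\times(0,\infty)$, and
\begin{align}\label{eq2}
&\partial_tv-\nu\Delta_\Gamma v+\omega\partial_nu
+\omega\int_0^\infty\mu_\Omega(s)\partial_n\eta^t(s)\,ds\\
&\qquad+\nu\int_0^\infty\mu_\Gamma(s)(\beta-\Delta_\Gamma)\xi^t(s)\,ds+g(v)=0
\notag
\end{align}
on $\Gamma\times(0,\infty)$. The main existence theorem of that paper,
\cite[Theorem 4.8]{GS}, allows $-g$ to be a superlinear source, provided that it
is compensated by $f$ through a balance condition taken from \cite{Gal,RBT}. For
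\begin{equation}\label{powers}
f(s)=c_f|s|^{2q-2}s,\qquad g(s)=-c_g|s|^{r-1}s,\qquad q,r>1,\quad c_f,c_g>0,
\end{equation}
the condition holds if $r<q$, or if $r=q$ and
$\omega c_f>\frac14K_\Omega^2(q+1)^2c_g^2$, where $K_\Omega>1$ depends on the
domain. Uniqueness is proved in \cite{GS} only when $g'$ is bounded below, which
excludes superlinear sources. Strong solutions are obtained there only when
$\mu_\Omega\equiv\mu_\Gamma$, and the case of different kernels is left open in
\cite[Remark 4.15]{GS}. Shomberg later constructed attractors for equal kernels
\cite{S1}, and weak exponential attractors for different kernels and dissipative
nonlinearities \cite{S2}. For Dirichlet conditions we refer to \cite{CDGP}.

More is known for the heat equation without memory and with a static flux
condition. Chipot, Fila and Quittner \cite{CFQ} found that, for positive
solutions in an interval or a ball, the threshold for \eqref{powers} with $r=q$
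is, in our notation, $\omega c_f=qc_g^2$. See \cite{AMTR,RBT,RBV} for general
domains. That theory draws on the comparison principle and on $L^m$-estimates
with $m>2$, and neither carries over to \eqref{eq1}--\eqref{eq2}.

We show that the same threshold nevertheless governs \eqref{eq1}--\eqref{eq2},
for solutions of either sign and for arbitrary kernels. Let $F(s)=\int_0^sf$ and
\begin{equation}\label{kappa}
\kappa:=\limsup_{|s|\to\infty}\frac{-g(s)\sgn s}{\sqrt{2\omega F(s)}}.
\end{equation}
Our results are the following.
\begin{itemize}
\item If $\kappa<1$, global weak solutions exist for all $L^2$ data and have
finite energy for $t>0$ (Theorem \ref{t:exist}).
\item Under the differentiated form of this condition, the weak solution is
unique and depends Lipschitz continuously on the data (Theorem \ref{t:unique}).
\item Solutions have $H^2$-regularity, for arbitrary polynomial growth and
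unrelated kernels (Theorem \ref{t:strong}). This answers the question in
\cite[Remark 4.15]{GS}.
\item In every domain and for all kernels, the condition $\kappa<1$ cannot be
relaxed, not even to $\kappa\le1$ (Theorem \ref{t:blow}).
\end{itemize}
For \eqref{powers}, the problem is thus globally well-posed if $r<q$, or if $r=q$
and $\omega c_f>qc_g^2$. Some smooth data have no global solution of finite
energy if $r>q$, or if $r=q$ and $\omega c_f<qc_g^2$. We do not decide the single
remaining case $r=q$, $\omega c_f=qc_g^2$.

The quantity $\sqrt{2\omega F(v)}$ is the flux absorbed by a stationary boundary
layer of height $v$. We detect this layer with test functions that depend on both
$u$ and its trace. Three classical ideas enter: the trace inequality of Modica
\cite{Mo}, the Keller--Osserman bound \cite{Ke,Os}, and Levine's use of negative
energy to exclude global solutions \cite{Le}.

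Section \ref{s:setup} contains the functional setting. The well-posedness results
are proved in Section \ref{s:wp}, and their optimality in Section \ref{s:opt}.
Numbered statements of \cite{GS} refer to the arXiv version.

\section{History variables and functional setup}\label{s:setup}

As in \cite{GS}, $\Omega\subset\mathbb R^3$ is a bounded domain with $C^2$
boundary $\Gamma$, $\omega,\nu\in(0,1)$, $\alpha,\beta>0$, and
\[
\mu_S\in C^1(0,\infty)\cap L^1(0,\infty),\qquad\mu_S\ge0,\qquad\mu_S'\le0,
\qquad S\in\{\Omega,\Gamma\}.
\]
Nothing else is ever assumed about the kernels. We set
$\X=L^2(\Omega)\times L^2(\Gamma)$ and, for $j=1,2$,
\begin{align*}
\V^j&=\{U=(u,v)\in H^j(\Omega)\times H^j(\Gamma):v=u_{|\Gamma}\},\\
\M^j&=L^2_{\mu_\Omega}(\mathbb R_+;H^j(\Omega))\times
L^2_{\mu_\Gamma}(\mathbb R_+;H^j(\Gamma)).
\end{align*}
We write $\|\cdot\|$ for the norms of $\X$, $L^2(\Omega)$ and $L^2(\Gamma)$, and
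$\|\cdot\|_1$, $\|\cdot\|_*$ for those of $\V^1$ and its dual. Moreover
$\Omega_T=\Omega\times(0,T)$, $\Gamma_T=\Gamma\times(0,T)$ and $U'=\partial_tU$.
The positive constants $c,C$ may change from line to line.

Given $\Phi_0=(\eta_0,\xi_0)\in\M^j$ and $U\in L^1(0,T;\V^j)$, the history
$\Phi^t=(\eta^t,\xi^t)$ is the mild solution of
$\partial_t\Phi+\partial_s\Phi=U$, $\Phi^t(0)=0$, that is,
\begin{equation}\label{rep}
\Phi^t(s)=\Phi_0(s-t)\mathbf 1_{\{s>t\}}+\int_0^{\min\{s,t\}}U(t-y)\,dy .
\end{equation}
Then $\Phi\in C([0,T];\M^j)$ and
$\|\Phi^t\|_{\M^j}\le\|\Phi_0\|_{\M^j}+C\int_0^t\|U\|_{\V^j}$. The relation
$\xi=\eta_{|\Gamma}$ imposed in \cite{GS} is preserved by \eqref{rep}; we shall
not need it. \textbf{Problem P} consists of \eqref{eq1}, \eqref{eq2}, \eqref{rep}
and $U(0)=U_0$.

With $\theta_\Omega=\int_0^\infty\mu_\Omega\eta^t\,ds$ and
$\theta_\Gamma=\int_0^\infty\mu_\Gamma\xi^t\,ds$, the memory terms define
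$\R(t)\in(\V^1)^*$, which acts on $\Xi=(\varphi,\varphi_{|\Gamma})$ by
\[
\langle\R,\Xi\rangle=\omega\int_\Omega(\nabla\theta_\Omega\cdot\nabla\varphi
+\alpha\theta_\Omega\varphi)+\nu\int_\Gamma(\nabla_\Gamma\theta_\Gamma\cdot
\nabla_\Gamma\varphi+\beta\theta_\Gamma\varphi).
\]

\begin{lemma}\label{l:mem}
We have $\R=\R^a+\R^b$, with $\R^a$ linear in $U$ and $\R^b$ linear in $\Phi_0$.
For $m\in\{2,\infty\}$,
\begin{gather*}
\|\R^a(t)\|_*\le C\int_0^t\|U\|_1,\qquad
\|\partial_t\R^a\|_{L^m(0,t;(\V^1)^*)}\le C\|U\|_{L^m(0,t;\V^1)},\\
\sup_{t\ge0}\|\R^b(t)\|_*+\int_0^\infty\|\partial_t\R^b\|_*\,dt
\le C\|\Phi_0\|_{\M^1}.
\end{gather*}
The same holds with $\X,\V^2,\M^2$ in place of $(\V^1)^*,\V^1,\M^1$.
\end{lemma}

\begin{proof}
Let $k(t)=\int_t^\infty\mu_\Omega$. By \eqref{rep},
$\theta_\Omega(t)=(k*u)(t)+\int_0^\infty\mu_\Omega(t+s)\eta_0(s)\,ds$, and
likewise for $\theta_\Gamma$. Now use $\partial_t(k*u)=k(0)u-\mu_\Omega*u$ and
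$\int_0^\infty|\mu_\Omega'(t+s)|\,dt=\mu_\Omega(s)$. For the last assertion,
integrate by parts in the definition of $\R$.
\end{proof}

Since $\Gamma$ is two-dimensional, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|z\|_{L^m(\Gamma)}^m\le C\|z\|_{L^l(\Gamma)}^l\|z\|_{H^1(\Gamma)}^{m-l},
\qquad1\le l\le m<\infty.
\end{equation}
With the inequalities of H\"older and Young it gives, for $m>1$ and $\eps>0$,
\begin{equation}\label{pot}
\int_\Gamma|V|z^2\le\eps\|z\|_{H^1(\Gamma)}^2
+C_\eps\|V\|_{L^m(\Gamma)}^{m/(m-1)}\|z\|^2.
\end{equation}
We recall a regularity result, see \cite[Lemma 2.2]{GG} and
\cite[Section 3]{GS}.

\begin{lemma}\label{l:ell}
If $P=(p_1,p_2)\in\X$ and $U\in\V^1$ solves $-\omega\Delta u+u=p_1$,
$-\nu\Delta_\Gamma v+\omega\partial_nu+v=p_2$ weakly, then $U\in\V^2$ and
$\|U\|_{\V^2}\le C\|P\|$.
\end{lemma}

Finally, for small $h_0\in(0,1)$ the map $(y,\tau)\mapsto y-\tau n(y)$ gives
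$C^1$ coordinates $\Gamma\times[0,h_0]$ on a collar of $\Gamma$. Here $\tau$ is
the distance to $\Gamma$, and $dx=J\,d\sigma\,d\tau$ with $J(y,0)=1$ and
$|\partial_\tau J|\le C$. We call the segments $y=\mathrm{const}$ \emph{fibers}.
A function $a\in H^1(\Gamma)$ is extended to the collar as a constant on each
fiber, under the same name. Then $\nabla a\cdot\nabla\tau=0$,
$|\nabla a|\le C|\nabla_\Gamma a|$, and the $L^2$ norms of $a$ and $\nabla a$ on
$\{\tau<h\}$ are at most $Ch^{1/2}\|a\|$ and $Ch^{1/2}\|\nabla_\Gamma a\|$.

\section{Weak formulation and well-posedness}\label{s:wp}

Let $f,g\in C^1(\mathbb R)$ have primitives $F,G$ vanishing at $0$. For existence
we assume that, for some $q>1$,
\begin{gather}
f(s)s\ge c|s|^{2q}-C,\quad|f(s)|\le C(1+|s|^{2q-1}),\quad|g(s)|\le C(1+|s|^q),
\label{H1}\\
\kappa<1,\quad\text{with $\kappa$ given by \eqref{kappa}.}\label{B}
\end{gather}
For uniqueness we assume in addition that, for some $c_f>0$ and with
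$c_*:=\sqrt{\omega c_f/q}$,
\begin{equation}\label{H2}
\lim_{|s|\to\infty}\frac{f'(s)}{|s|^{2q-2}}=(2q-1)c_f,\qquad
\liminf_{|s|\to\infty}\frac{g'(s)}{|s|^{q-1}}>-qc_*.
\end{equation}
In that case $\sqrt{2\omega F(s)}\sim c_*|s|^q$, so \eqref{H2} implies \eqref{B}.
For \eqref{powers} the two are equivalent.

Let us check that \eqref{H1}--\eqref{B} follow from the hypotheses of
\cite[Theorem 4.8]{GS}. These are $|f|\le C(1+|s|^{r_1-1})$ and
$|g|\le C(1+|s|^{r_2-1})$ with $r_1\ge\max\{r_2,2(r_2-1)\}$, together with
\begin{equation}\label{old}
f(s)s+\frac{|\Gamma|}{|\Omega|}\widetilde g(s)s
-\frac{K_\Omega^2}{4\varepsilon}\big|(\widetilde g(s)s)'\big|^2\ge c|s|^{r_1}
\quad\text{for large }|s|
\end{equation}
and some $\varepsilon\in(0,\omega)$. Here $\widetilde g(s)=g(s)-\nu\beta s$ and
$K_\Omega=C_\Omega|\Gamma|/|\Omega|$, where $C_\Omega$ is the best constant in
$\|u-|\Gamma|^{-1}\int_\Gamma u\|\le C_\Omega\|\nabla u\|$. If $r_1=2$, both
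nonlinearities grow linearly and no balance is needed. So let $r_1=2q>2$. Let $R$
be the radius of a ball of volume $|\Omega|$. The coordinate functions show that
$C_\Omega^2\ge R^2/5$, and the isoperimetric inequality gives
$|\Gamma|/|\Omega|\ge3/R$. Hence $K_\Omega\ge3/\sqrt5$. Since
$\widetilde g(s)s=o(|s|^{2q})$, condition \eqref{old} yields \eqref{H1} and
$|(\widetilde gs)'|\le2K_\Omega^{-1}\sqrt{\varepsilon f(s)s}$ for large $|s|$.
Integrating and using the Cauchy--Schwarz inequality, we get
$\kappa\le K_\Omega^{-1}\sqrt{\varepsilon/\omega}<\sqrt5/3$.

We put
\[
\Z=\{U\in\V^1:u\in L^{2q}(\Omega)\},\qquad
N(U)=1+\|U\|_1^2+\|u\|_{L^{2q}}^{2q},
\]
and write $N(t)=N(U(t))$. The trace theorem for $|u|^{q+1}\in W^{1,1}(\Omega)$
shows that $\int_\Gamma|v|^{q+1}\le CN(U)$.

\begin{definition}
Let $(U_0,\Phi_0)\in\X\times\M^1$. A \emph{weak solution} of Problem P on $[0,T]$
is a function $U\in C([0,T];\X)$, with history \eqref{rep}, such that $U(0)=U_0$,
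$N\in L^1(0,T)$, $g(v)\in L^{(q+1)/q}(\Gamma_T)$ and
\begin{equation}\label{weak}
\langle U'+\R,\Xi\rangle+\int_\Omega(\omega\nabla u\cdot\nabla\varphi
+f(u)\varphi)+\int_\Gamma(\nu\nabla_\Gamma v\cdot\nabla_\Gamma\varphi
+g(v)\varphi)=0
\end{equation}
for all $\Xi=(\varphi,\varphi_{|\Gamma})\in\Z$ and almost all $t$. It has
\emph{finite energy} if also $N\in L^\infty(0,T)$ and $U'\in L^2(0,T;\X)$.
\end{definition}

Under \eqref{H1} the condition on $g(v)$ is automatic, and this is the notion of
weak solution in \cite{GS}. As there, mollification in time shows that continuity
in $\X$ follows from the other requirements, and that
$\langle U',U\rangle=\frac12\frac d{dt}\|U\|^2$.

We modify $f$ on a bounded interval to obtain $f_0\in C^1$ with
$f_0(s)/s\asymp1+|s|^{2q-2}$. Under \eqref{H2} we also arrange that
$f_0'\asymp1+|s|^{2q-2}$. Then $f-f_0$ is bounded and Lipschitz. Define
\[
F_0(s)=\int_0^sf_0,\qquad H(s)=\sgn(s)\sqrt{2\omega F_0(s)},\qquad
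\oH(s)=\int_0^sH.
\]
We have $H\in C^1$, $\omega f_0=HH'$ and $H'\asymp1+|s|^{q-1}$. By \eqref{B} there
is $\kappa_1\in(0,1)$ with
\begin{equation}\label{B1}
-g(s)s\le\kappa_1H(s)s+C,\qquad-G(s)\le\kappa_1\oH(s)+C.
\end{equation}
We shall use the energies
\begin{align*}
\E(u)&=\int_\Omega\Big(\frac\omega2|\nabla u|^2+F_0(u)\Big),\\
E(U)&=\int_\Omega\Big(\frac\omega2|\nabla u|^2+F(u)\Big)
+\int_\Gamma\Big(\frac\nu2|\nabla_\Gamma v|^2+G(v)\Big).
\end{align*}

\begin{theorem}\label{t:exist}
Assume \eqref{H1} and \eqref{B}. For every $T>0$ and
$(U_0,\Phi_0)\in\X\times\M^1$, Problem P has a weak solution such that
\begin{equation}\label{Y}
\Y(t):=\|U(t)\|^2+tN(t)+\int_0^t\big(N(s)+s\|U'(s)\|^2\big)\,ds\le C,
\qquad0<t\le T.
\end{equation}
The constant depends on the data only through a bound for
$\|U_0\|+\|\Phi_0\|_{\M^1}$. If $U_0\in\Z$, this solution can be chosen of finite
energy.
\end{theorem}

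\begin{proof}
Constants may depend on $T$ and on a bound for $\|U_0\|+\|\Phi_0\|_{\M^1}$.

\underline{Step 1}. (Coercivity) Take a $C^1$ vector field $X$ on
$\overline\Omega$ with $|X|\le1$ and $X=n$ on $\Gamma$. We apply the divergence
theorem to $\oH(u)X$ and use $|H(u)||\nabla u|\le\frac\omega2|\nabla u|^2+F_0(u)$.
This gives
\begin{equation}\label{trace}
\int_\Gamma\oH(v)\le\E(u)+C\int_\Omega\oH(u)\le\E(u)+CN^{\frac{q+1}{2q}},
\qquad U\in\Z.
\end{equation}
Since $q>1$ and $N\asymp1+\E(u)+\|\nabla_\Gamma v\|^2$, it follows from
\eqref{B1} that
\begin{equation}\label{coer}
cN(U)-C\le E(U)\le CN(U).
\end{equation}

\underline{Step 2}. (Galerkin scheme) Let $U_0\in\Z$. We use a Galerkin basis of
bounded functions whose span is dense in $\Z$, and initial values converging to
$U_0$ in $\Z$. We omit the index of the approximation and put
\[
I(t)=\int_0^tN,\qquad S(t)=\int_0^t\!\int_\Gamma|v|^{q+1},\qquad
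m_0=\|\partial_t\R^b\|_*\in L^1(0,T).
\]
Testing with $U'$ gives
\begin{equation}\label{en}
\frac d{dt}\big(E(U)+\langle\R,U\rangle\big)+\|U'\|^2=\langle\R',U\rangle.
\end{equation}
By Lemma \ref{l:mem}, $\|\R(t)\|_*^2\le C(1+I(t))$ and
$\int_0^t|\langle\partial_t\R^a,U\rangle|\le CI(t)$, while
$|\langle\partial_t\R^b,U\rangle|\le m_0N$. Hence \eqref{coer} and \eqref{en} yield
\[
N(t)+\int_0^t\|U'\|^2\le CN(0)+C\int_0^t(1+m_0)N.
\]
By Gronwall's lemma the approximations exist on $[0,T]$ and are bounded in
$L^\infty(0,T;\Z)\cap H^1(0,T;\X)$. If we multiply \eqref{en} by $t$ before
integrating, we get instead
\[
tN(t)+\int_0^ts\|U'\|^2ds\le C(1+I(t))+C\int_0^tm_0(s)\,sN(s)\,ds,
\]
and Gronwall's lemma bounds the left side by $C(1+I(t))$. Testing with $U$ gives
$\frac d{dt}\|U\|^2+cN\le C(1+I+S')$, whence $\|U\|^2+I\le C(1+S)$. Altogether,
\begin{equation}\label{YS}
\Y(t)\le C_1(1+S(t)),
\end{equation}
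where $C_1$ does not depend on $N(U_0)$.

A subsequence converges in $C([0,T];\X)$, and by \eqref{GN} the traces converge in
$C([0,T];L^{q+1}(\Gamma))$. The nonlinear terms converge almost everywhere, hence
weakly. The limit is a finite-energy solution, and it satisfies \eqref{YS} by lower
semicontinuity.

\underline{Step 3}. (A test function) Let $U\in\Z$ and $0<h\le h_0$. We construct
$\Xi=(\varphi,v)\in\Z$ such that
\begin{gather}
\|\varphi\|\le Ch^{1/2}\|v\|,\qquad\|\Xi\|_1\le C(N^{1/2}+h^{-1/2}\|v\|),
\label{fl1}\\
\int_\Omega(\omega\nabla u\cdot\nabla\varphi+f_0(u)\varphi)\ge
\int_\Gamma H(v)v-Ch^{1/2}N-Ch^{-1/2}\|v\|N^{1/2}.\label{fl2}
\end{gather}
In the collar let $\bar u$ be the median of $0,u,v$. With $\rho(a)=a/H(a)>0$,
extended continuously to $a=0$, put
\[
\varphi=\zeta\,\rho(v)H(\bar u),\qquad\zeta=(1-\tau/h)_+ .
\]
For $s$ between $0$ and $a\ne0$, both $\rho(a)H'(s)$ and
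$|\rho'(a)H(s)|\le|1-aH'(a)/H(a)|$ are bounded. So $\varphi\in H^1(\Omega)$. It has
trace $v$, and $|\varphi|\le|v|$, $\varphi u\ge0$. If $A$ is the set where $u$ lies
strictly between $0$ and $v$, then on $\{\tau<h\}$
\[
\nabla\varphi=\mathbf 1_A\zeta\rho(v)H'(u)\nabla u+O(|\nabla_\Gamma v|+|v|/h).
\]
This proves \eqref{fl1}, and the $O$-term contributes only admissible errors to
\eqref{fl2}. Off $A$ we discard $f_0(u)\varphi\ge0$. What remains is
\[
\mathbf 1_A\zeta\rho(v)H'(u)\Big(\omega|\nabla u|^2+\frac{H(u)^2}\omega\Big)
\ge\zeta\rho(v)\big|\partial_\tau H(\bar u)^2\big|.
\]
We multiply by $J$, bound the modulus below by $-\partial_\tau H(\bar u)^2$ and
integrate by parts on each fiber. The result is at least
\[
\rho(v)H(v)^2-\frac Ch\int_0^h\rho(v)H(\bar u)^2d\tau
\ge H(v)v-\frac Ch\int_0^h|v||H(u)|\,d\tau.
\]
Since $\|H(u)\|^2\le CN$, integration over $\Gamma$ gives \eqref{fl2}.

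\underline{Step 4}. (Closing the estimate) Let $U$ be the solution from Step 2. At
almost every time $t$ we insert $\Xi$ into \eqref{weak}, with
$h=\delta^2\min\{1,t^{1/2}\}$ and $\delta$ small. By \eqref{B1},
$(H(v)+g(v))v\ge c|v|^{q+1}-C$. By \eqref{fl1},
\[
\Big|\int_\Omega u'\varphi\Big|\le\delta t\|u'\|^2+C_\delta t^{-1/2}\|v\|^2.
\]
The other terms are handled by \eqref{fl1}, \eqref{fl2} and Young's inequality:
\[
\frac d{dt}\|v\|^2+c\int_\Gamma|v|^{q+1}\le C\delta\big(N+t\|U'\|^2\big)
+C_\delta(1+t^{-1/2})(1+\|v\|^2)+C_\delta\|\R\|_*^2.
\]
Therefore
\[
S(t)\le C+C\delta\,\Y(t)+C_\delta\int_0^t(1+s^{-1/2})(1+\Y(s))\,ds.
\]
We insert this into \eqref{YS} and fix $\delta$ with $C_1C\delta\le\frac12$.
Gronwall's lemma gives \eqref{Y}.

\underline{Step 5}. (General data) Approximate $U_0\in\X$ by elements of $\Z$. By
\eqref{Y}, a subsequence of the corresponding solutions converges in
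$C([t_0,T];\X)$ for every $t_0>0$. It also converges weakly in $L^2(0,T;\V^1)$ and
$L^{2q}(\Omega_T)\times L^{q+1}(\Gamma_T)$, and the nonlinear terms converge weakly
in the dual of the latter space. The time derivatives are bounded in
$L^{2q/(2q-1)}(0,T;\Z^*)$, so the initial condition is preserved. The limit is a
weak solution satisfying \eqref{Y}.
\end{proof}

We turn to uniqueness. Under \eqref{H2} we have $H'(s)\sim qc_*|s|^{q-1}$. We can
therefore fix $0<\kappa_1<\kappa_2^3<1$ such that, for all $a,b\in\mathbb R$,
\begin{equation}\label{der}
\begin{aligned}
-g'(a)&\le\kappa_1H'(a)+C,\\
-g'(a+b)&\le\kappa_1qc_*|b|^{q-1}+C(1+|a|^{q-1}),\\
f_0'(a+b)&\ge\kappa_2(2q-1)c_f|b|^{2q-2}-C(1+|a|^{2q-2}).
\end{aligned}
\end{equation}
For two weak solutions we write $W=(w,z)=U_1-U_2$, $f_{12}=f_0(u_1)-f_0(u_2)$,
$g_{12}=g(v_1)-g(v_2)$ and $\R_{12}=\R_1-\R_2$. Then $f_{12}w\ge c|w|^{2q}$ and
\begin{align}\label{diff}
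\frac12\frac d{dt}\|W\|^2&+\int_\Omega(\omega|\nabla w|^2+f_{12}w)
+\int_\Gamma(\nu|\nabla_\Gamma z|^2+g_{12}z)\\
&\le C\|W\|^2+\|\R_{12}\|_*\|W\|_1 .\notag
\end{align}
The first step is a weak--strong uniqueness principle. An arbitrary weak solution
is not yet known to satisfy $u'\in L^2$, so we replace the test function of Step 3
by one that is a gradient.

\begin{proposition}\label{p:ws}
Assume \eqref{H1} and \eqref{H2}. A weak solution $U_1$ and a finite-energy
solution $U_2$ with the same data coincide.
\end{proposition}

\begin{proof}
Let $M=\|W\|_1^2+\|w\|_{L^{2q}}^{2q}$. By \eqref{der},
\begin{equation}\label{fg}
\begin{aligned}
|f_{12}|&\ge\kappa_2c_f|w|^{2q-1}-C(1+|u_2|^{2q-2})|w|,\\
-g_{12}\sgn z&\le\kappa_1c_*|z|^q+C(1+|v_2|^{q-1})|z|.
\end{aligned}
\end{equation}
Since $|v_2|^{q-1}$ is bounded in $L^2(\Gamma)$, \eqref{diff} and \eqref{pot} give
\begin{equation}\label{ws1}
\frac d{dt}\|W\|^2+cM\le C\Big(\int_\Gamma|z|^{q+1}+\|W\|^2+\|\R_{12}\|_*^2\Big).
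\end{equation}

\underline{Step 1}. (A convex functional) In this proof only, we build the collar
with a smooth unit field in place of $-n$, so close to $-n$ that
$J(y,0)\ge\kappa_2$. Then $J\in C^1$, and still $|\partial_\tau w|\le|\nabla w|$.
Let $h$ be small and $\zeta=(1-\tau/h)_+$. Let $\Theta$ be the even convex function
with $\Theta(0)=0$ and $\Theta'(s)=\min\{s,1\}^q$ for $s\ge0$.

For $y\in\Gamma$ and $(a,p)\in\mathbb R\times L^1(0,h)$ different from zero, define
$\lambda>0$ and $\rho$ by
\[
\Theta\Big(\frac a\lambda\Big)+\int_0^h\Theta\Big(\frac p\lambda\Big)\zeta J\,d\tau
=\Theta(1),\qquad
\frac\lambda\rho=\frac a\lambda\Theta'\Big(\frac a\lambda\Big)
+\int_0^h\frac p\lambda\Theta'\Big(\frac p\lambda\Big)\zeta J\,d\tau.
\]
At zero we put $\lambda=\rho=0$. Thus $\lambda$ is a Luxemburg norm of $(a,p)$. We
have $|a|\le\lambda\asymp|a|+\int_0^h|p|\zeta$. Also
$\lambda\le\rho\le(q+1)\lambda$, because $\Theta\le s\Theta'\le(q+1)\Theta$. By
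implicit differentiation, the convex function $\lambda^2/2$ has partial derivatives
$\rho\Theta'(a/\lambda)$ and $\rho\Theta'(p/\lambda)\zeta J$. The functions
$\Theta'$, $\Theta''$, $s\Theta''$ are bounded and $s\Theta'$ is Lipschitz. Hence
$\lambda$, $\rho$ and $\rho\Theta'(a/\lambda)$ are Lipschitz in $(a,p)$, and their
derivatives in $y$ are $O(\lambda)$. All constants are independent of $h$.

From now on $(a,p)=(z(y),w(y,\cdot))$. Then $\|\lambda\|\le C\|W\|$ and
$\|\lambda\|_{H^1(\Gamma)}+\|\rho\|_{H^1(\Gamma)}\le C\|W\|_1$. The gradient in $\X$
of $L(W)=\frac12\int_\Gamma\lambda^2$ is
\[
\Xi=(\varphi,\varphi_{|\Gamma}),\qquad\varphi=\zeta\rho\,\Theta'(w/\lambda),\qquad
\varphi_{|\Gamma}=\rho\lambda^{-q}|z|^{q-1}z.
\]
It satisfies $\varphi w\ge0$, $|\varphi|\le C\min\{|w|,\lambda\}$ and, on
$\{\tau<h\}$,
\begin{equation}\label{gradphi}
\nabla\varphi=\mathbf 1_{\{|w|<\lambda\}}q\zeta\rho\lambda^{-q}|w|^{q-1}\nabla w
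+O\big(|\nabla_\Gamma\lambda|+|\nabla_\Gamma\rho|+\lambda/h\big).
\end{equation}
In particular $\|\Xi\|_1\le C(\|W\|_1+h^{-1/2}\|W\|)$. If we mollify $W$ in time,
the corresponding gradients converge weakly to $\Xi$ in $L^2(0,T;\V^1)$ and in
$L^{2q}(\Omega_T)\times L^{q+1}(\Gamma_T)$. The time derivatives converge strongly
in the sum of the dual spaces. Thus $\frac d{dt}L(W)=\langle W',\Xi\rangle$.

\underline{Step 2}. (Testing with $\Xi$) We write $\mathrm{Err}$ for any quantity
which, given $\eps>0$, is bounded by $\eps M+C_{\eps,h}(\|W\|^2+\|\R_{12}\|_*^2)$
when $h$ is small enough. The terms with $\R_{12}$ and $f-f_0$ are of this kind. So
is the contribution of the $O$-term in \eqref{gradphi}.

By convexity, $\rho\Theta'(a/\lambda)$ is nondecreasing in $a$. Taking difference
quotients along $\Gamma$ and using its Lipschitz dependence on $p$ and $y$, we find
\[
\nabla_\Gamma z\cdot\nabla_\Gamma\varphi\ge
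-C|\nabla_\Gamma z|\Big(\int_0^h|\nabla w|\,d\tau+\lambda\Big).
\]
Hence the surface diffusion contributes at least $-\mathrm{Err}$.

In the bulk we discard $f_{12}\varphi\ge0$ where $|w|\ge\lambda$, and use
\eqref{fg} elsewhere. The negative part of \eqref{fg} costs at most
$C\int_\Gamma V\lambda^2$, where $V=\int_0^h(1+|u_2|^{2q-2})\,d\tau$ is bounded in
$L^{q/(q-1)}(\Gamma)$. By \eqref{pot} this is $\mathrm{Err}$. What remains is
\begin{align*}
&\mathbf 1_{\{|w|<\lambda\}}\zeta\rho\lambda^{-q}
\big(\omega q|w|^{q-1}|\nabla w|^2+\kappa_2c_f|w|^{3q-1}\big)\\
&\qquad\ge\kappa_2^{1/2}c_*\zeta\rho\lambda^{-q}
\big|\partial_\tau\min\{|w|,\lambda\}^{2q}\big|.
\end{align*}
We integrate by parts on fibers, as in Step 3 of the previous proof. The integral
over $\Omega$ is then at least
\[
\kappa_2^{3/2}c_*\int_\Gamma\rho\lambda^{-q}|z|^{2q}
-\frac Ch\int_\Gamma\lambda\int_0^h|w|^q\,d\tau.
\]
The last term is at most $Ch^{-1/2}\|W\|M^{1/2}$, hence $\mathrm{Err}$. By
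\eqref{fg} and \eqref{pot},
$-\int_\Gamma g_{12}\varphi\le\kappa_1c_*\int_\Gamma\rho\lambda^{-q}|z|^{2q}
+\mathrm{Err}$. Since $\kappa_2^{3/2}>\kappa_1$, we obtain
\[
\frac d{dt}L(W)+c\int_\Gamma\lambda^{1-q}|z|^{2q}\le\mathrm{Err}.
\]

\underline{Step 3}. (Conclusion) Where $\lambda\le2|z|$ we have
$|z|^{q+1}\le2^{q-1}\lambda^{1-q}|z|^{2q}$. Where $\lambda>2|z|$, the definition of
$\lambda$ gives $\lambda\le C\int_0^h|w|$, so that
$|z|^{q+1}\le Ch^q\int_0^h(w^2+|w|^{2q})$. Thus
\[
\frac d{dt}L(W)+c\int_\Gamma|z|^{q+1}\le\mathrm{Err},
\]
with $c$ independent of $h$. We add $\delta$ times \eqref{ws1}, choosing first
$\delta$, then $\eps$, then $h$ small. By Lemma \ref{l:mem},
\[
\frac d{dt}\big(L(W)+\delta\|W\|^2\big)+cM\le C\|W\|^2+C\int_0^tM.
\]
Since $W(0)=0$ and $L\ge0$, Gronwall's lemma gives $W=0$.
\end{proof}

To compare two solutions near $t=0$, we need the boundary layer itself. Let
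$\psi(a,\tau)$ solve $\omega\psi_\tau=-H(\psi)$, $\psi(a,0)=a$. Then
\begin{equation}\label{psi}
\begin{gathered}
\omega\psi_{\tau\tau}=f_0(\psi),\qquad0<\psi_a\le1,\qquad
|\psi|\le\min\{|a|,C\tau^{-1/(q-1)}\},\\
\int_0^\infty\Big(\frac\omega2\psi_\tau^2+F_0(\psi)\Big)d\tau=\oH(a).
\end{gathered}
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on
$[1,\infty)$. For $a\in H^1(\Gamma)$ and $h\le h_0$, put
$\Psi_h[a]=\chi(\tau/h)\psi(a,\tau)$. With $\chi_h=\chi(\cdot/h)$ we have
$\int_0^h(\chi_h\psi)_\tau^2=\int_0^h(\chi_h^2\psi_\tau^2-\chi_h\chi_h''\psi^2)$.
So \eqref{psi} yields
\begin{equation}\label{upper}
\E(\Psi_h[a])\le(1+Ch)\int_\Gamma\oH(a)+Ch\|\nabla_\Gamma a\|^2+Ch^{-1}\|a\|^2.
\end{equation}

\begin{theorem}\label{t:unique}
Assume \eqref{H1} and \eqref{H2}. For every $T>0$ and
$(U_0,\Phi_0)\in\X\times\M^1$, Problem P has exactly one weak solution. Any two
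solutions satisfy, for $t\le T$,
\begin{align*}
&\|U_1(t)-U_2(t)\|^2+\|\Phi_1^t-\Phi_2^t\|_{\M^1}^2+\int_0^t\|U_1-U_2\|_1^2\\
&\qquad\le C\big(\|U_1(0)-U_2(0)\|^2+\|\Phi_1^0-\Phi_2^0\|_{\M^1}^2\big),
\end{align*}
where $C$ depends only on $T$ and on a bound for the data in $\X\times\M^1$.
\end{theorem}

\begin{proof}
\underline{Step 1}. (Every weak solution is regular) For almost every $t_0$ we have
$U(t_0)\in\Z$, and $U(t_0+\cdot)$ is a weak solution with data
$(U(t_0),\Phi^{t_0})$. By Proposition \ref{p:ws}, it is the finite-energy solution
of Theorem \ref{t:exist}. Letting $t_0\to0$ and using the continuity of $(U,\Phi)$,
we see that every weak solution satisfies \eqref{Y}.

Given two weak solutions, put
\[
\Lambda(t)=N(U_1)+N(U_2)+\|u_1'\|+\|u_2'\|,\qquad h=h_0\Lambda^{-(q-1)/q}.
\]
Since $(q-1)/q<1$, \eqref{Y} and H\"older's inequality give
\begin{equation}\label{Lam}
\int_0^T\Lambda^{(q-1)/q}\,dt\le C.
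\end{equation}
Also $\|\R_i\|_*\le C$. In the next two steps the time is fixed.

\underline{Step 2}. (Distance from the layer) Let $U$ be either solution,
$\Psi=\Psi_h[v]$ and $K=A_0h^{-1/(q-1)}$. We test \eqref{weak} with $(\varphi,0)$,
where
\[
\varphi=\sgn(u-\Psi)\,(|u-\Psi|-K)_+\in H_0^1(\Omega)\cap L^{2q}(\Omega).
\]
By \eqref{psi}, $|\omega\Psi_{\tau\tau}-f_0(\Psi)|\le Ch^{-(2q-1)/(q-1)}$, and the
tangential part of $\nabla\Psi$ has norm at most $Ch^{1/2}\|\nabla_\Gamma v\|$.
Integrating $\Psi_\tau\varphi_\tau J$ by parts on fibers, we obtain
\begin{align*}
\omega\|\nabla\varphi\|^2+\int_\Omega(f_0(u)-f_0(\Psi))\varphi
\le{}&C\int_\Omega\big(h^{-\frac{2q-1}{q-1}}+|u'|+|\Psi_\tau|\big)|\varphi|\\
&+C\big(1+h^{1/2}\|\nabla_\Gamma v\|\big)\|\nabla\varphi\|,
\end{align*}
with $C$ independent of $A_0$. On the other hand,
\[
(f_0(u)-f_0(\Psi))\varphi\ge cK^{2q-1}|\varphi|+cK^{2q-2}\varphi^2.
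\]
We fix $A_0\ge1$ so large that the first of these terms absorbs the power of $h$
above. The second is at least $ch^{-2}\varphi^2$. By \eqref{upper},
$\|\Psi_\tau\|^2\le Ch^{-1}N$. Young's inequality now gives
\[
\|\nabla\varphi\|^2\le C(1+h^2\|u'\|^2+hN)\le C\Lambda^{2/q}.
\]
Let $\varphi_1,\varphi_2$ be these functions for $U_1,U_2$. We have shown that
\begin{equation}\label{e}
e(y):=\sum_{i=1}^2\int_0^h|\partial_\tau\varphi_i|^2d\tau
\qquad\text{satisfies}\qquad\int_\Gamma e\le C\Lambda^{2/q}.
\end{equation}

\underline{Step 3}. (Good fibers) For $y\in\Gamma$ let
$\lambda=\max\{|v_1|,|v_2|\}$, $\ell=B\lambda^{1-q}$ and $\psi_i=\psi(v_i,\cdot)$.
Call $y$ \emph{good} if
\[
\lambda>Ah^{-1/(q-1)}\qquad\text{and}\qquad
|u_i-\psi_i|\le\eps\lambda\ \text{ on }[0,\ell],\quad i=1,2.
\]
We choose $B$ large, then $\eps$ small, then $A$ large, all independent of $t$. In
particular, $\lambda>Ah^{-1/(q-1)}$ will imply $\ell\le h/2$ and
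$K\le\eps\lambda/2$. We claim that at almost every good point
\begin{equation}\label{fiber}
\int_0^\ell(\omega w_\tau^2+f_{12}w)\,d\tau\ge\kappa_2\big(H(v_1)-H(v_2)\big)z.
\end{equation}

We may assume $z\ne0$, so that $\psi_1-\psi_2$ never vanishes. Put
\[
b=\frac{H(\psi_1)-H(\psi_2)}{\psi_1-\psi_2},\qquad
k_\psi=\frac{f_0(\psi_1)-f_0(\psi_2)}{\psi_1-\psi_2},\qquad
k_u=\int_0^1f_0'(u_2+sw)\,ds\ge0.
\]
The equations for $\psi_i$ give $b_\tau=b^2/\omega-k_\psi$. Let $\bar w$ be $w$
truncated at $\pm|z|$. Then
$\omega\bar w_\tau^2+k_\psi\bar w^2\ge-(b\bar w^2)_\tau$, and $f_{12}w=k_uw^2$. So
the left side of \eqref{fiber} is at least
\[
\Big(b(0)-b(\ell)-\ell\sup_{[0,\ell]}|k_u-k_\psi|\Big)z^2.
\]
Here $b(0)\ge c\lambda^{q-1}$, and $b(\ell)\le C(1+\lambda^{q-1}/B)$ by
\eqref{psi}. By \eqref{H2}, $\lambda^{2-2q}f_0'(\lambda s)$ converges uniformly on
$|s|\le2$ to a continuous function. Hence
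$\lambda^{2-2q}\sup|k_u-k_\psi|\to0$ as $\eps\to0$ and $\lambda\to\infty$. With the
stated order of choices the bracket is at least $\kappa_2b(0)$, which proves
\eqref{fiber}.

Suppose now that $y$ is not good. Then either $\lambda^{q-1}\le Ch^{-1}$, or some
$|\varphi_i|$ rises from $0$ to $\eps\lambda/2$ within $[0,\ell]$. In the second
case $\eps^2\lambda^2\le4\ell e$, that is, $\lambda^{q+1}\le Ce$. In both cases
\begin{equation}\label{bad}
-g_{12}z\le C\big(h^{-1}+e^{(q-1)/(q+1)}\big)z^2.
\end{equation}

\underline{Step 4}. (Conclusion) We may assume $J\ge\kappa_2$ in the collar. We
integrate \eqref{fiber} over the good set and use the first line of \eqref{der}
and $\kappa_2^3>\kappa_1$. On the other points we use \eqref{bad}. This gives
\[
-\int_\Gamma g_{12}z\le\kappa_2\int_\Omega(\omega|\nabla w|^2+f_{12}w)
+C\int_\Gamma\big(h^{-1}+e^{(q-1)/(q+1)}\big)z^2.
\]
We apply \eqref{pot} with $m=(q+1)/(q-1)$. By \eqref{e}, the resulting coefficient
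of $\|z\|^2$ is at most $Ch^{-1}+C(\int_\Gamma e)^{(q-1)/2}\le C\Lambda^{(q-1)/q}$.
Thus \eqref{diff} and Lemma \ref{l:mem} yield
\[
\frac d{dt}\|W\|^2+c\|W\|_1^2\le C\Lambda^{(q-1)/q}\|W\|^2
+C\|\Phi_1^0-\Phi_2^0\|_{\M^1}^2+C\int_0^t\|W\|_1^2.
\]
The theorem follows from \eqref{Lam}, Gronwall's lemma and \eqref{rep}.
\end{proof}

We close this section with strong solutions. The next theorem applies in particular
under \eqref{H1} and \eqref{H2}, when $U_0\in\Z$ and $g'$ has polynomial growth.

\begin{theorem}\label{t:strong}
Let $f'\ge-M_f$ and $|f(s)|\le C(1+|s|^{2q-1})$, and let $g'$ have polynomial
growth. Let $U$ be a finite-energy solution with $\Phi_0\in\M^2$. Then
\[
U\in L^2(0,T;\V^2),\qquad\Phi\in C([0,T];\M^2).
\]
If moreover $U_0\in\V^2$, then $U\in L^\infty(0,T;\V^2)$ and
$U'\in L^\infty(0,T;\X)\cap L^2(0,T;\V^1)$.
\end{theorem}

\begin{proof}
\underline{Step 1}. (An elliptic estimate) The function
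$\widehat f(s)=f(s)-f(0)+M_fs$ is nondecreasing. Put
\[
\mathcal AU=\big(-\omega\Delta u+u+\widehat f(u),\;
-\nu\Delta_\Gamma v+\omega\partial_nu+v\big).
\]
We claim that for $P\in\X$ the equation $\mathcal AU=P$ has a solution in $\V^2$,
with
\begin{equation}\label{ell}
\|U\|_{\V^2}\le C\big(\|P\|+\|\widehat f(v)\|_{L^2(\Gamma)}\big).
\end{equation}
Truncate $\widehat f$ at $\pm j$ and call the result $f_j$. The truncated problem is
solved by minimization, and $\|U\|_1\le C\|P\|$. Testing with $(f_j(u),f_j(v))$
gives
\[
\|f_j(u)\|^2\le\|P\|\big(\|f_j(u)\|+\|f_j(v)\|\big).
\]
So \eqref{ell} follows from Lemma \ref{l:ell}. By \eqref{GN}, its right side is
bounded independently of $j$. Since $\V^2\subset L^\infty$, the truncation is
inactive for large $j$.

\underline{Step 2}. (Iteration) Write the equation as
$\mathcal AU(t)=P(t)-\R[U](t)$, where $\R[U]$ displays the dependence on $U$.
Because $U$ has finite energy, $\|P(t)\|\le C(1+\|U'(t)\|)$. Keeping $P$ and
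$\Phi_0$ fixed, define
\[
U^0=0,\qquad\mathcal AU^{j+1}(t)=P(t)-\R[U^j](t).
\]
Strong monotonicity and Lemma \ref{l:mem} give
$\|U^{j+1}(t)-U(t)\|_1\le C\int_0^t\|U^j-U\|_1$. So $U^j\to U$ in
$L^\infty(0,T;\V^1)$, and $\widehat f(v^j)$ is uniformly bounded in $L^2(\Gamma)$.
By \eqref{ell} and the last part of Lemma \ref{l:mem}, inductively,
\[
\|U^{j+1}(t)\|_{\V^2}\le C\Big(1+\|U'(t)\|+\int_0^t\|U^j\|_{\V^2}\Big).
\]
It follows that $\int_0^T\|U^j\|_{\V^2}$ is bounded, and in the limit
\begin{equation}\label{V2}
\|U(t)\|_{\V^2}\le C(1+\|U'(t)\|)\quad\text{for almost all }t.
\end{equation}
Together with \eqref{rep}, this proves the first assertion.

\underline{Step 3}. (The time derivative) Let $U_0\in\V^2$. By Lemma \ref{l:mem},
$\R^a$ is Lipschitz in $t$ with values in $(\V^1)^*$, $\R^a(0)=0$, and
$\R^b\in W^{1,1}(0,T;\X)$. Differences of $f$ are controlled by $f'\ge-M_f$.
Differences of $g$ are controlled by \eqref{pot}, since $v$ is bounded in
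$H^1(\Gamma)$. For $W=U(t)-U_0$ we obtain
\[
\frac d{dt}\|W\|^2\le C(\|W\|^2+\|W\|+t^2),
\]
so $\|U(h)-U_0\|\le Ch$. For $W=U(t+h)-U(t)$ we obtain
\[
\frac d{dt}\|W\|^2+c\|W\|_1^2\le C\|W\|^2+Ch^2+2\|\R^b(t+h)-\R^b(t)\|\,\|W\|.
\]
Hence $\sup_t\|W\|^2+\int\|W\|_1^2\le Ch^2$. This and \eqref{V2} finish the proof.
\end{proof}

In the dissipative case, \cite[Theorem 4.11]{GS} obtains $H^2$-regularity for equal
kernels when $f',g'$ grow with order less than $5/2$. Theorem \ref{t:strong} gives
the following extension. No decay of the kernels is required, and no regularity of
$\partial_s\Phi_0$.

\begin{corollary}
Let $-M_f\le f'(s)\le C(1+s^4)$ and $g(s)s\ge-C(1+s^2)$, and let $g'$ have
polynomial growth. For $(U_0,\Phi_0)\in\V^1\times\M^2$ there is a unique
finite-energy solution (with $q=3$), and the conclusions of Theorem \ref{t:strong}
hold.
\end{corollary}

\begin{proof}
Here $\Z=\V^1$ and $E(U)\ge c\|U\|_1^2-C(1+\|U\|^2)$. We add to \eqref{en} a
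multiple of $\frac d{dt}\|U\|^2\le\eps\|U'\|^2+C_\eps\|U\|^2$. This bounds the
Galerkin approximations in $L^\infty(0,T;\V^1)\cap H^1(0,T;\X)$, and we pass to the
limit as before. Uniqueness follows from $f'\ge-M_f$, \eqref{pot} and Lemma
\ref{l:mem}, by testing the difference of two solutions with itself.
\end{proof}

\section{Optimality of the balance condition}\label{s:opt}

In this section
\begin{equation}\label{bl}
f(s)=c_f|s|^{2q-2}s,\qquad g(s)=-c_*|s|^{q-1}s-b(s),\qquad
\lim_{|s|\to\infty}\frac{b(s)}{|s|^{r-1}s}\in(0,\infty),
\end{equation}
with $b\in C^1(\mathbb R)$. We take $f_0=f$, so that $H(s)=c_*|s|^{q-1}s$. The
estimates \eqref{trace}, \eqref{psi} and \eqref{upper} remain valid. Note that
$\kappa=\infty$ if $r>q$, that $\kappa$ can be any number in $(1,\infty)$ if $r=q$,
and that $\kappa=1$ if $r<q$.

\begin{theorem}\label{t:blow}
For each $q>1$ there is $r_0\in(1,q)$ with the following property. Assume
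\eqref{bl} with $r>r_0$. Then $E$ is unbounded below on
$\Z\cap C^2(\overline\Omega)$. Moreover, there is $E_*>0$ such that, if
\[
U_0\in\Z,\qquad E(U_0)\le-E_*,\qquad\Phi_0=0,
\]
Problem P has no weak solution on $[0,1]$ with $g(v)\in L^2(\Gamma_1)$. In
particular it has no finite-energy solution. If $\max\{q,r\}\le2$, it has no weak
solution at all.
\end{theorem}

\begin{proof}
The last two assertions follow from \eqref{GN}, which shows in particular that
$v\in L^4(\Gamma_1)$ for every weak solution. Let $\gamma=(3q+1)/(4q)<1$. Fix
$\eps>0$ so small that $\eps<\min\{\frac13,\frac{q-1}4\}$ and
\begin{equation}\label{epsch}
\eps+\gamma(1+\eps)<1,\qquad m\frac{1+\eps}{1-3\eps}<1,\qquad\text{where }
m:=\frac1{2-2\eps-\gamma(1+\eps)}.
\end{equation}
Put $r_0=q-2\eps>(q+1)/2$ and $B(s)=\int_0^sb$. For a large constant $a$ and
$h=a^{-(q-1)/2}$, estimate \eqref{upper} gives
\[
E(\Psi_h[a],a)\le Ca^{(q+3)/2}-ca^{r+1}\to-\infty.
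\]
Now let $U$ be a weak solution on $[0,1]$ with $U_0\in\Z$, $\Phi_0=0$ and
$g(v)\in L^2(\Gamma_1)$. The constants below do not depend on $U_0$.

\underline{Step 1}. (Energy inequality) Let
$E_c(U)=\E(u)+\frac\nu2\|\nabla_\Gamma v\|^2$, a convex functional. Define $U_j$ by
$j^{-1}U_j'+U_j=U$, $U_j(0)=U_0$, and test \eqref{weak} with $U_j'=j(U-U_j)$. By
monotonicity, $\langle E_c'(U),U_j'\rangle\ge\frac d{dt}E_c(U_j)$. Since
$U_j'(0)=0$, also $\int_0^t\langle U',U_j'\rangle\ge\int_0^t\|U_j'\|^2$. Hence
\[
E_c(U_j(t))+\int_0^t\|U_j'\|^2\le E_c(U_0)-\int_0^t\!\int_\Gamma g(v)v_j'
-\langle\R(t),U_j(t)\rangle+\int_0^t\langle\R',U_j\rangle.
\]
As $U_j\to U$ in $L^2(0,1;\V^1)$, this bounds $U_j$ in
$L^\infty(0,1;\Z)\cap H^1(0,1;\X)$. So $U$ has finite energy. We let $j\to\infty$
and use $g(v)v'=\partial_tG(v)$ and Lemma \ref{l:mem}. With $I(t)=\int_0^tN$ we get
$\|\R\|_*^2\le CI$ and
\begin{equation}\label{ein}
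-E(U(t))\ge Y(t)-CI-CI^{1/2}N^{1/2},\qquad Y(t):=-E(U_0)+\int_0^t\|U'\|^2.
\end{equation}

\underline{Step 2}. (An upper bound for the flux) Fix a time and put
\[
D=\E(u)-\int_\Gamma\oH(v),\qquad
P=1+|D|+\|\nabla_\Gamma v\|^2+\int_\Gamma|v|^{r+1}.
\]
Then $E=D+\frac\nu2\|\nabla_\Gamma v\|^2-\int_\Gamma B(v)$, and $D\ge-CN^\gamma$ by
\eqref{trace}. Also $\|U\|^2\le CN^{(q+1)/(2q)}=CN^{2\gamma-1}$. If $r<q$, then
\eqref{GN} gives $\int_\Gamma|v|^{q+1}\le CP^{1+(q-r)/2}$. So in all cases
\begin{equation}\label{NP}
N\le CP^{1+\eps}.
\end{equation}

Let $0<\theta\le1$, $h=h_0N^{\gamma-1}$ and $\Psi=\Psi_h[(1+\theta)v]$. We test
\eqref{weak} with $\Xi=(\Psi-u,\theta v)$, for which $\|\Xi\|\le CN^{\gamma/2}$ and
$\|\Xi\|_1\le CN^{1/2}$. By the convexity of $\E$ and by \eqref{upper},
\[
\langle\E'(u),\Psi-u\rangle\le\E(\Psi)-\E(u)\le\theta\int_\Gamma H(v)v
+C\theta^2N+CN^\gamma.
\]
The first term on the right cancels the part $-H$ of $g$. We are left with
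\begin{equation}\label{flux}
\int_\Gamma b(v)v-\nu\|\nabla_\Gamma v\|^2\le C\theta N+\frac C\theta
\big(N^\gamma+\|U'\|N^{\gamma/2}+I^{1/2}N^{1/2}\big).
\end{equation}
Fix $\vartheta\in(2,r+1)$. The left side of \eqref{flux} equals
\begin{align*}
&-\vartheta E+\vartheta D+\Big(\frac\vartheta2-1\Big)\nu\|\nabla_\Gamma v\|^2
+\int_\Gamma\big(b(v)v-\vartheta B(v)\big)\\
&\qquad\ge-\vartheta E+cP-CN^\gamma.
\end{align*}
We choose $\theta=\theta_0P^{-\eps}$, with $\theta_0$ so small that
$C\theta N\le cP/2$. Suppose $E(U_0)<0$. Then \eqref{ein}, \eqref{NP} and
\eqref{flux} give
\[
P+Y\le C\Big(I+P^{\eps+\gamma(1+\eps)}+(Y')^{1/2}P^{\eps+\gamma(1+\eps)/2}
+I^{1/2}P^{(1+3\eps)/2}\Big).
\]
By \eqref{epsch} and Young's inequality, almost everywhere in $(0,1)$,
\begin{equation}\label{ode}
P+Y\le C_2\big(1+I^{1/(1-3\eps)}\big)+C_2(Y')^m.
\end{equation}

\underline{Step 3}. (Contradiction) Let $Y(0)=-E(U_0)$ be large. Let $[0,t_1]$ be
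the largest subinterval of $[0,1]$ on which $C_2(1+I^{1/(1-3\eps)})\le Y/2$. There,
\eqref{ode} gives $P+Y/2\le C_2(Y')^m$. Since $m(1+\eps)<1$, \eqref{NP} and
H\"older's inequality yield
\[
I(t)\le C\int_0^t(Y')^{m(1+\eps)}\le CY(t)^{m(1+\eps)}.
\]
By \eqref{epsch}, the inequality defining $t_1$ is therefore strict on $[0,t_1]$
once $Y(0)$ is large. Hence $t_1=1$, and $Y'\ge cY^{1/m}$ on $(0,1)$ with $1/m>1$.
Integration gives $Y(0)^{1-1/m}\ge c(1/m-1)$, which is false for large $Y(0)$.
\end{proof}

\begin{remark}
Theorems \ref{t:unique} and \ref{t:blow} settle all the power nonlinearities
\eqref{powers} except $r=q$, $\omega c_f=qc_g^2$, that is, $b\equiv0$ in
\eqref{bl}. For the static problem without memory in one dimension, positive
solutions at this value are global but unbounded \cite{CFQ}. With memory, the
estimate \eqref{coer} fails and we have no substitute for it. Whether all solutions
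are global in this case remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMTR} F. Andreu, J. M. Maz\'on, J. Toledo and J. D. Rossi, \emph{Porous
medium equation with absorption and a nonlinear boundary condition}, Nonlinear
Anal. \textbf{49} (2002), 541--563.

\bibitem{CDGP} M. D. Chekroun, F. Di Plinio, N. E. Glatt-Holtz and V. Pata,
\emph{Asymptotics of the Coleman--Gurtin model}, Discrete Contin. Dyn. Syst. Ser. S
\textbf{4} (2011), 351--369.

\bibitem{CFQ} M. Chipot, M. Fila and P. Quittner, \emph{Stationary solutions, blow
up and convergence to stationary solutions for semilinear parabolic equations with
nonlinear boundary conditions}, Acta Math. Univ. Comenianae \textbf{60} (1991),
35--103.

\bibitem{CG} B. D. Coleman and M. E. Gurtin, \emph{Equipresence and constitutive
equations for rigid heat conductors}, Z. Angew. Math. Phys. \textbf{18} (1967),
199--208.

\bibitem{Gal} C. G. Gal, \emph{On a class of degenerate parabolic equations with
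dynamic boundary conditions}, J. Differential Equations \textbf{253} (2012),
126--166.

\bibitem{GG} C. G. Gal and M. Grasselli, \emph{The non-isothermal Allen--Cahn
equation with dynamic boundary conditions}, Discrete Contin. Dyn. Syst. \textbf{22}
(2008), 1009--1040.

\bibitem{GS} C. G. Gal and J. L. Shomberg, \emph{Coleman--Gurtin type equations
with dynamic boundary conditions}, Phys. D \textbf{292--293} (2015), 29--45;
arXiv:1410.7989.

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl.
Math. \textbf{10} (1957), 503--510.

\bibitem{Le} H. A. Levine, \emph{Some nonexistence and instability theorems for
solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$},
Arch. Rational Mech. Anal. \textbf{51} (1973), 371--386.

\bibitem{Mo} L. Modica, \emph{Gradient theory of phase transitions with boundary
contact energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987),
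487--512.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J.
Math. \textbf{7} (1957), 1641--1647.

\bibitem{RBT} A. Rodr\'iguez-Bernal and A. Tajdine, \emph{Nonlinear balance for
reaction-diffusion equations under nonlinear boundary conditions: dissipativity and
blow-up}, J. Differential Equations \textbf{169} (2001), 332--372.

\bibitem{RBV} A. Rodr\'iguez-Bernal and A. Vidal-L\'opez, \emph{Nonlinear balance
and asymptotic behavior of supercritical reaction-diffusion equations with
nonlinear boundary conditions}, arXiv:1205.4523.

\bibitem{S1} J. L. Shomberg, \emph{Robust exponential attractors for
Coleman--Gurtin equations with dynamic boundary conditions possessing memory},
arXiv:1602.01275.

\bibitem{S2} J. L. Shomberg, \emph{Weak exponential attractors for Coleman--Gurtin
equations with dynamic boundary conditions possessing different memory kernels},
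arXiv:1910.00396.

\end{thebibliography}
\end{document}
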